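\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\G{\Gamma}
\def\e{\varepsilon}
\def\Cay{\mathrm{Cay}}

\begin{document}

\title{Vertex-transitive triangular embeddings of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine, for every sufficiently large $v$, whether the complete graph $K_v$ has a vertex-transitive triangular embedding. Let $\M$ be the set of products of distinct primes congruent to $5$ modulo $6$. Such an embedding exists:
(a) in an orientable surface if and only if $v\equiv 0,3,4,7\pmod{12}$ and $v\notin 3\M\cup 9\M$;
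(b) in a non-orientable surface if and only if $v\equiv 0,1,3,4,7,9\pmod{12}$ and $v\notin 3\M$.
We also decide which large groups with a small proportion of involutions act regularly on such an embedding, preserving the orientation in case (a). Both results come from a criterion valid for all nearly complete Cayley graphs. It applies in particular to complete multipartite graphs with many parts, for which relative Heffter arrays provide the cyclic, face $2$-colourable examples.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{triangular embedding} of a connected simple graph $K$ is a simplicial triangulation of a closed surface whose $1$-skeleton is $K$. For complete graphs the existence problem was raised by Heffter \cite{H}. Its solution is the central part of the Map Colour Theorem of Ringel and Youngs.

\begin{thm}\cite{R}\label{thm:RY}
Let $v\geq 8$. The graph $K_v$ has an orientable triangular embedding if and only if $v\equiv 0,3,4,7\pmod{12}$. It has a non-orientable one if and only if $v\equiv 0,1\pmod 3$.
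\end{thm}

Heffter's method was to describe the faces around one vertex and to obtain the others by translation. This idea led to the current graphs of Gustin \cite{Gu} and to the Heffter arrays of Archdeacon \cite{A}. It also underlies the relative Heffter arrays of Costa, Morini, Pasotti and Pellegrini \cite{CMPP}, which give embeddings of complete multipartite graphs \cite{CPP}. The existence problem for the integer arrays $\mathrm H_k(n;k)$ of \cite{CMPP} was recently completed in \cite{Me}. Here we ask how far the method itself can go, when the group is arbitrary and the faces need not be $2$-colourable.

\begin{defi}
An embedding is \emph{vertex-transitive} if its automorphism group is transitive on the vertices. It is \emph{$G$-regular} if $G$ is a group of automorphisms acting sharply transitively on the vertices. A $G$-regular embedding is \emph{oriented} if the surface is orientable and $G$ preserves its orientation.
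\end{defi}

Oriented $G$-regular embeddings are also known as Cayley maps, or as solutions of index one. Triangular ones were found, in specially chosen groups, for $v\equiv 7\pmod{12}$ by Ringel (see \cite{R}) and for $v\equiv 0,4\pmod{12}$ by Terry, Welch and Youngs \cite{TWY0,TWY4}. The classical solution for $v\equiv 3\pmod{12}$ has three orbits of vertices. Regular examples are also known for some non-orientable cases, see \cite{R}. Vertex-transitive triangulations with at most $15$ vertices, and cyclic ones with at most $21$ vertices, were enumerated in \cite{KL} and \cite{L}, respectively.

Our main result is the vertex-transitive form of Theorem \ref{thm:RY}. Unlike that theorem, it is not governed by congruences alone. Denote by $\M$ the set of products of distinct primes congruent to $5$ modulo $6$, including $1$.

\begin{thm}\label{thm:main}
For every sufficiently large $v$, the graph $K_v$ has a vertex-transitive triangular embedding
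\begin{itemize}
\item[(1)] in an orientable surface if and only if $v\equiv 0,3,4,7\pmod{12}$ and $v\notin 3\M\cup 9\M$;
\item[(2)] in a non-orientable surface if and only if $v\equiv 0,1,3,4,7,9\pmod{12}$ and $v\notin 3\M$.
\end{itemize}
\end{thm}

The constructions are not tied to particular groups. Write $G'$ for the commutator subgroup of $G$, $\iota(G)$ for the number of its involutions, and $E(G)$ for the subgroup generated by its elements of order $3$.

\begin{thm}\label{thm:groups}
Let $G$ be a group of sufficiently large order $v$, with $\iota(G)\leq v/10^6$.
\begin{itemize}
\item[(1)] $K_v$ has an oriented $G$-regular triangular embedding if and only if all the following hold:
\begin{itemize}
\item[(a)] $v\equiv 0,3,4,7\pmod{12}$;
\item[(b)] if $v$ is even, then $\iota(G)\equiv 3\pmod 4$;
\item[(c)] $|E(G)|\neq 3$, and if $|E(G)|=9$ then $E(G)\cap G'\neq 1$.
\end{itemize}
\item[(2)] $K_v$ has a non-orientable $G$-regular triangular embedding if and only if $v\equiv 0,1,3,4,7,9\pmod{12}$ and $|E(G)|\neq 3$.
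\end{itemize}
\end{thm}

Some restriction on the involutions is unavoidable, see Remark \ref{rem:inv}. Theorem \ref{thm:groups} is a special case of Theorem \ref{thm:cayley}, which covers all nearly complete Cayley graphs.

The closest earlier work on the existence side is that of M\"uyesser and Pokrovskiy \cite{MP}. They partition large subsets of arbitrary groups into triples with trivial product, and they construct sequencings. We need a partition into triples which also makes the link of a vertex a single cycle. This does not appear to follow from their theorem, so we give a direct proof. Like theirs, it uses the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. The gadget of Lemma \ref{lem:single} is modelled on the transformers of \cite{BKLO}, and Proposition \ref{prop:absorber} provides an omni-absorber in the sense of \cite{DP}. The octahedral switch of Section \ref{sec:extension} is the classical Pasch trade.

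In Section \ref{sec:relation} we translate the problem into one about permutations and explain its relationship with relative Heffter arrays. In Section \ref{sec:necessary} we obtain the necessary conditions. Section \ref{sec:absorbers} prepares the extension theorem of Section \ref{sec:extension}, which we use in Section \ref{sec:constructions} to construct the embeddings. In Section \ref{sec:conclusion} we prove Theorems \ref{thm:main} and \ref{thm:groups}.

\section{Relation with tilings of a group and relative Heffter arrays}\label{sec:relation}

Let $G$ be a multiplicative group of order $v$. A subset $S$ is \emph{symmetric} if $S=S^{-1}$. Given a symmetric generating set $S\subseteq G\setminus\{1\}$ with $|S|\geq 3$, the Cayley graph $\Cay(G,S)$ has vertex set $G$ and edges $\{g,gx\}$, where $x\in S$. The \emph{label} of an arc $g\to h$ is $g^{-1}h$, and $G$ acts by left multiplication. If $S=G\setminus J$ for a subgroup $J$ of order $t$ and index $q$, we obtain the complete multipartite graph $K_{q\times t}$.

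The \emph{link} of a vertex $g$ in a set of triangles has an edge $\{x,y\}$ for each triangle $\{g,x,y\}$. A $G$-invariant set of triangles of $\Cay(G,S)$ is a triangular embedding exactly when the link of $1$ is a single cycle through all of $S$.

\begin{defi}
A \emph{triple} is a cyclically ordered set $(a,b,c)$ of three distinct elements of $G\setminus\{1\}$ with $abc=1$. A \emph{tiling} of a set $U$ is a partition of $U$ into triples. We identify it with the permutation $\varphi$ of $U$ whose cycles are these triples.

The \emph{value} of $x\in G$ is $\nu(x)=(xG',1)$, an element of the abelian group $A=G/G'\times\Z_3$, which we write additively. The value of a set is the sum of the values of its elements. A set of value $0$ is \emph{balanced}.
\end{defi}

Thus a set is balanced when its size is divisible by $3$ and its product lies in $G'$. Every set with a tiling is balanced.

A triple $(a,b,c)$ generates the triangles $(g,ga,gab)$, $g\in G$. They contribute the edges
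\begin{equation}\label{eq:link}
\{a^{-1},b\},\qquad \{b^{-1},c\},\qquad \{c^{-1},a\}
\end{equation}
to the link of $1$. An element $a$ of order $3$ generates the short orbit of triangles $(g,ga,ga^2)$, which contributes the single edge $\{a^{-1},a\}$. Given a family $\F$ of triples in $S$ and a set $T\subseteq S$ of elements of order $3$, let $\Lambda(\F,T)$ be the multigraph on $S$ formed by all these edges. If it is a single cycle through $S$, then $\F$ and $T$ generate a $G$-regular triangular embedding.

\begin{prop}\label{prop:oriented}
$\Cay(G,S)$ has an oriented $G$-regular triangular embedding if and only if there are a set $T\subseteq S$ of elements of order $3$ and a tiling $\varphi$ of $S\setminus T$ such that $\Lambda(\varphi,T)$ is a single cycle.
\end{prop}

\begin{proof}
Given $\varphi$ and $T$, each arc lies in exactly one of the oriented triangles they generate. So these triangles form a $G$-invariant orientation of the surface.

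Conversely, given an oriented embedding, let $\varphi(x)$ be the label that follows an arc labelled $x$ on the boundary of its oriented face. Then $\varphi^3$ is the identity and $x\varphi(x)\varphi^2(x)=1$. The fixed points of $\varphi$ form $T$, and the other cycles form the tiling.
\end{proof}

\begin{ex}
In $\Z_7$, the triples $(1,2,4)$ and $(3,6,5)$ give the link $(1,5,4,6,2,3)$. This is the embedding of $K_7$ in the torus.

More generally, take a Heffter array $\mathrm H_t(n;3)$ over $\Z_v$ relative to $J$. Its rows and the negatives of its columns form a tiling of $\Z_v\setminus J$. The orderings of rows and columns are compatible, in the sense of \cite{A,CPP}, when the resulting link is a single cycle.
\end{ex}

We will prescribe a few faces and then complete the embedding. The prescribed part is recorded by a permutation $\theta$.

\begin{lem}\label{lem:glue}
Let $\theta$ be a permutation of a set $U\subseteq S$. Suppose that $\Lambda(\F,T)$ is a disjoint union of paths, one from $u$ to $\theta(u)^{-1}$ for each $u\in U$, where a path may be a single vertex. Then, for every tiling $\varphi$ of $U$, the multigraph $\Lambda(\F\cup\varphi,T)$ is a disjoint union of as many cycles as $\theta\varphi$ has. This number has the same parity as the number of cycles of $\theta$.
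\end{lem}

\begin{proof}
By \eqref{eq:link}, the tiling joins the end of the path starting at $u$ to the beginning of the path starting at $\varphi\theta(u)$. The permutations $\varphi\theta$ and $\theta\varphi$ are conjugate. The last statement holds because $\varphi$ is even.
\end{proof}

\begin{rem}\label{rem:T}
Suppose that $\F=\emptyset$ and $T\cap T^{-1}=\emptyset$. Then Lemma \ref{lem:glue} applies with $U=S\setminus T$, where $\theta$ fixes the elements of $T^{-1}$ and inverts all the others. The cycles of $\theta$ correspond to the sets $\{x,x^{-1}\}\subseteq S$.
\end{rem}

\section{Necessary conditions}\label{sec:necessary}

\begin{prop}\label{prop:necc}
Suppose that $\Cay(G,S)$ has a $G$-regular triangular embedding. Then:
\begin{itemize}
\item[(N1)] the number of subgroups of order $3$ contained in $S\cup\{1\}$ is at least the remainder of $|S|$ modulo $3$;
\item[(N2)] $|S\setminus H|$ is even for every subgroup $H$ of index $2$.
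\end{itemize}
If the embedding is oriented, then also:
\begin{itemize}
\item[(O1)] there is a set $T\subseteq S$ of elements of order $3$ such that $T\cap T^{-1}=\emptyset$ and $S\setminus T$ is balanced;
\item[(O2)] the number of sets $\{x,x^{-1}\}$ with $x\in S$ is odd.
\end{itemize}
\end{prop}

\begin{proof}
The stabilizer of a face acts freely on its vertices, so it has order $1$ or $3$. In the first case the orbit has three faces through $1$. In the second it has one, and that face is a subgroup of order $3$. There are $|S|$ faces through $1$, which gives (N1).

There are $v|S\setminus H|/2$ edges between the two cosets of $H$. Each lies in two faces, and each face meeting both cosets contains two of them. So $v|S\setminus H|/2$ faces meet both cosets. These faces have trivial stabilizer, since elements of order $3$ lie in $H$. Hence their number is divisible by $v$, which gives (N2).

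In the oriented case take $T$ and $\varphi$ from Proposition \ref{prop:oriented}. If $a,a^{-1}\in T$, the link would have a double edge. This proves (O1), and (O2) follows from Lemma \ref{lem:glue} and Remark \ref{rem:T}.
\end{proof}

A group of order $v\equiv 2\pmod 4$ has a subgroup of index $2$. So, by (N2), it is not regular on any triangular embedding of $K_v$.

We now pass from regular to transitive groups. An automorphism fixing all vertices of a face is the identity. Hence the stabilizer of a vertex of $K_v$ acts faithfully on the link, which is a cycle of length $v-1$. Its nontrivial elements are \emph{rotations}, which fix no other vertex, and \emph{reflections}, which are involutions. If no nontrivial element of a transitive group fixes two vertices, the group has a regular subgroup by Frobenius' theorem. We refer to \cite{I} for this theorem and for Burnside's normal complement theorem.

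\begin{lem}\label{lem:odd}
If $v\geq 5$ is odd, every vertex-transitive triangular embedding of $K_v$ is $G$-regular for some $G$.
\end{lem}

\begin{proof}
Let $\G$ be a minimal transitive group of automorphisms. It has no subgroup of index $2$, since such a subgroup would be transitive. Suppose that a vertex stabilizer contains a reflection. This stabilizer contains a Sylow $2$-subgroup of $\G$, whose rotations, with the identity, form a subgroup $C$ of index $2$. Thus $|\G:C|\equiv 2\pmod 4$.

We use Thompson's transfer argument. An involution not conjugate into $C$ would act on the cosets of $C$ without fixed points. It would then be an odd permutation, which is impossible. So every involution fixes exactly one vertex. Whether or not there are reflections, no nontrivial element fixes two vertices, and Frobenius' theorem applies.
\end{proof}

\begin{lem}\label{lem:two}
If $v\equiv 2\pmod 4$ and $v>54$, then $K_v$ has no vertex-transitive triangular embedding.
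\end{lem}

\begin{proof}
Let $\G$ be a minimal transitive group of automorphisms. It has no regular subgroup, so some vertex stabilizer contains a reflection $t$. As $v-1$ is odd, we have $|\G|\equiv 4\pmod 8$, and $t$ fixes exactly two vertices. The centralizer $V$ of $t$ preserves the edge joining them, so it embeds in $\Z_2\times\Z_2$. Since $V$ contains a Sylow $2$-subgroup, $V\cong\Z_2\times\Z_2$.

Let $B$ be the normalizer of $V$. If $B=V$, Burnside's theorem gives a normal $2$-complement, and hence a subgroup of index $2$ not containing $t$. This subgroup is transitive, against minimality. So $B\cong A_4$, and $\G$ has $|\G|/4$ involutions, all conjugate to $t$. We finish with a classical count, compare \cite{BSW}.

The cosets $Bs\neq B$ contain three involutions on average. If $s$ and $s'$ are distinct involutions in one such coset, then $s$ inverts $s's\in B$. This element has order $3$, since otherwise $s\in V$. Moreover, $s$ cannot normalize two subgroups of order $3$ of $B$, because they generate $B$. It follows that every such coset contains exactly three involutions. It also follows that each involution outside $B$ normalizes exactly one of the four subgroups of order $3$ of $B$.

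Let $N$ be the normalizer of one of these subgroups, and let $r$ be the number of involutions in $N$. Then $|\G|/4-3=4r$, and $r>0$ since $|\G|>12$. No involution centralizes an element of order $3$, so the Sylow $2$-subgroups of $N$ have order $2$. Thus the involutions of $N$ are conjugate and self-centralizing in $N$, and $|N|=2r$. Hence $2r$ divides $|\G|=16r+12$. We get $r\leq 6$ and $2v\leq|\G|\leq 108$, a contradiction.
\end{proof}

\begin{lem}\label{lem:M}
Let $|G|\in 3\M\cup 9\M$. Then $G$ is the direct product of its Sylow $3$-subgroup $P$ and a group of order prime to $3$. In particular, $E(G)\leq P$ and $P\cap G'=1$.
\end{lem}

\begin{proof}
The group $P$ is abelian, and $|\mathrm{Aut}(P)|\in\{2,6,48\}$. As $|G|$ is odd, $P$ is central in its normalizer. So $G$ has a normal $3$-complement $K$ by Burnside's theorem.

Let $p$ be a prime dividing $|K|$. The number of Sylow $p$-subgroups of $K$ is prime to $3$, so $P$ normalizes one of them. This subgroup has order $p\equiv 2\pmod 3$, and hence $P$ centralizes it. These subgroups, one for each $p$, generate $K$.
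\end{proof}

\section{Absorbing sets}\label{sec:absorbers}

From now on $\e=10^{-4}$ and $v$ is sufficiently large. All implied constants are absolute. We quote three results.

\begin{thm}\cite{Ga}\label{thm:Ga}
If $k\geq 1$ and $4^k\geq|G'|$, then every element of $G'$ is a product of $k$ commutators.
\end{thm}

\begin{thm}\cite{MR}\label{thm:MR}
Let $\Delta$ be sufficiently large. Consider a $3$-uniform hypergraph with maximum degree at most $\Delta$, in which any two vertices lie in at most two edges. Its edges can be partitioned into at most $\Delta+\Delta^{3/4}$ matchings.
\end{thm}

This is a special case of the Molloy--Reed theorem, see also \cite[Theorem 2.1]{EGJ}.

\begin{thm}\cite{McD}\label{thm:McD}
Let $Z$ be a function of $m$ independent random variables, each of which affects $Z$ by at most $c$. Then $\Pr(|Z-\mathbb EZ|\geq\lambda)\leq 2\exp(-2\lambda^2/mc^2)$.
\end{thm}

We call $g\in G$ \emph{generic} if $g\neq 1$ and $g$ has at most $\e v$ square roots. The generic elements form a symmetric set, which misses at most $1/\e+1$ elements of $G$. For the remaining elements the following well-known bound is enough.

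\begin{lem}\label{lem:roots}
An element $g\neq 1$ has at most $3v/4$ square roots.
\end{lem}

\begin{proof}
Suppose that the set $Y$ of square roots of $g$ is larger. Since $Y$ centralizes $g$, the element $g$ is central. Since $Y$ meets $Y^{-1}$, we have $g^2=1$. Fix $y\in Y$. More than $v/2$ elements $z$ satisfy $z,yz\in Y$, and for each of them $zyz^{-1}=gy$. But the solutions of this equation form a coset of a proper subgroup.
\end{proof}

In our constructions we keep a symmetric set of generic non-involutions, called the \emph{free} elements. Whenever a free element is selected, it and its inverse cease to be free. In this section we assume that at least $(1-6\e)v$ elements are free at all times. This will be clear in each application.

\begin{lem}\label{lem:embed}
Let $H$ be a simple graph with at most $\sqrt v$ vertices, some of which, the roots, are already placed at elements of $G$. Suppose that:
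\begin{itemize}
\item[(1)] the other vertices can be ordered so that each has at most six neighbours among the roots and the earlier vertices;
\item[(2)] any two roots with a common non-root neighbour are placed at elements $g,h$ with $g^{-1}h$ generic.
\end{itemize}
Then the other vertices can be placed so that the edges incident with them receive free labels, no two of which are equal or mutually inverse.
\end{lem}

\begin{proof}
We place the vertices in order. We require the position $x$ of the current vertex to be such that $g^{-1}x$ is generic for every position $g$ already used. This excludes $O(\sqrt v)$ choices. Asking the new labels to be free excludes at most $36\e v$ more.

Let $g,h$ be the positions of two neighbours already placed. Then $g^{-1}h$ is generic, so the labels $g^{-1}x$ and $h^{-1}x$ are distinct. They are mutually inverse only if $(g^{-1}x)^2=g^{-1}h$. Over all pairs this excludes at most $15\e v$ choices, and so a choice remains.
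\end{proof}

Apply the lemma to a path with two roots as its ends. For every $g\in G$ and $k\in\{3,4,5\}$, we can then select $k$ free elements whose product, in a given order, is $g$. We call such a set a \emph{token}. Tokens of every value $\alpha\in A$ exist.

An \emph{absorber} for a set $D$ is a set $X$, disjoint from $D$, such that both $X$ and $X\cup D$ have tilings.

\begin{lem}\label{lem:single}
Let $D$ be a balanced set of $O(\log^2v)$ generic elements, none of them free. Then we can select an absorber for $D$ of size $O(\log^2v)$.
\end{lem}

\begin{proof}
First suppose that $D=\{d_1,\ldots,d_k\}$ with $k>0$ and $d_1\cdots d_k=1$. Indices are taken modulo $k$, which is a multiple of $3$. Take roots $p_i$ placed at $d_1\cdots d_i$. Add new vertices $q_i$ and $x_i$, all distinct except that $q_0=q_3=q_6=\cdots$. For every $i$, add the arcs
$$q_i\to q_{i+1},\quad x_{i-1}\to x_i,\quad p_{i+1}\to x_i,\quad x_i\to p_i,\quad q_{i+1}\to x_i,\quad x_i\to q_i.$$
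Apply Lemma \ref{lem:embed}, placing the $q_i$ before the $x_i$. Let $X$ be the set of the $6k$ labels of these arcs. The directed triangles
$$(q_i,q_{i+1},x_i),\qquad (x_i,p_i,x_{i-1})$$
give a tiling of $X$. The directed triangles
$$(p_i,p_{i+1},x_i),\qquad (x_i,q_i,x_{i-1}),\qquad (q_{3j},q_{3j+1},q_{3j+2})$$
give a tiling of $X\cup D$.

In general, let $d\in G'$ be the product of $D$ in some order. By Theorem \ref{thm:Ga}, $d^{-1}$ is a product of $O(\log v)$ commutators $g_jh_jg_j^{-1}h_j^{-1}$. For each $j$ select four tokens of size $3$, with products $g_j,h_j,g_j^{-1},h_j^{-1}$. Let $V$ be the union of all these tokens. Both $V$ and $D\cup V$ have an ordering with product $1$. By the first part they have disjoint absorbers $X_1$ and $X_2$. Then $X=V\cup X_1\cup X_2$ is an absorber for $D$.
\end{proof}

A large set has too many balanced subsets for each to have its own absorber. We overcome this by computing the value of a subset with a binary adder.

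\begin{prop}\label{prop:absorber}
Let $R$ be a nonempty set of at most $2v^{0.96}$ generic elements, none of them free. Then we can select a set $X$ of size $O(|R|\log^4v)$ such that $X\cup R'$ has a tiling for every balanced $R'\subseteq R$.
\end{prop}

\begin{proof}
Write $A=\langle e_1\rangle\oplus\cdots\oplus\langle e_d\rangle$, where $e_j$ has order $m_j\geq 2$, so that $d=O(\log v)$. Let $R=\{r_1,\ldots,r_N\}$ and $\nu(r_i)=\sum_ja_{ij}e_j$, with $0\leq a_{ij}<m_j$. Choose $b=O(\log v)$ such that $Nm_j<2^b$ for all $j$.

We define a network. Its nodes are a source for each $i\in\{1,\dots,N\}$, a sink for each $j\in\{1,\dots,d\}$, and an adder $(i,j,h)$ for each $i$, $j$ and $0\leq h<b$. It has three kinds of wires, each with a value in $A$:
\begin{itemize}
\item a \emph{digit} wire of value $2^he_j$ from source $i$ to $(i,j,h)$, whenever the binary expansion of $a_{ij}$ contains $2^h$;
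\item a \emph{carry} wire of value $2^{h+1}e_j$ from $(i,j,h)$ to $(i,j,h+1)$, for $h<b-1$;
\item a \emph{sum} wire of value $2^he_j$ from $(i,j,h)$ to $(i+1,j,h)$, or to sink $j$ if $i=N$.
\end{itemize}
For each wire of value $\alpha$, select a token of value $-\alpha$ for its initial node and a token of value $\alpha$ for its terminal node.

A balanced set $R'\subseteq R$ activates wires as follows. The digit wires leaving source $i$ are active when $r_i\in R'$. At an adder with $k$ active incoming wires, the outgoing sum wire is active when $k$ is odd. The outgoing carry wire is active when $k\geq 2$. This is the binary addition of the numbers $a_{ij}$ with $r_i\in R'$, and no overflow occurs by the choice of $b$. The active wires entering sink $j$ represent the total, which is a multiple of $m_j$ smaller than $Nm_j$.

Let $Y$ be the union of all tokens. We partition $Y\cup R'$ into sets, which we call \emph{clauses}:
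\begin{itemize}
\item for each inactive wire, the union of its two tokens;
\item for each node, the union of its tokens that belong to active wires, together with $r_i$ if the node is source $i$ and $r_i\in R'$.
\end{itemize}
Every clause is balanced and has size $O(\log^2v)$. As $R'$ varies, at most one nonempty clause arises from each wire or source, at most $2^5$ from each adder, and at most $N$ from each sink. So $O(N\log^2v)$ clauses arise in all.

By Lemma \ref{lem:single}, select pairwise disjoint absorbers for all these clauses. Let $X$ be their union together with $Y$. Given $R'$, tile each clause of its partition together with its absorber, and tile every other absorber by itself.
\end{proof}

\section{Extension theorem}\label{sec:extension}

The following result says that a small prescribed part of a link can be completed, up to the parity in Lemma \ref{lem:glue}.

\begin{thm}\label{thm:ext}
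Let $U\subseteq G\setminus\{1\}$ be balanced and let $\theta$ be a permutation of $U$. Suppose that $\theta(x)=x^{-1}$ on a symmetric subset $U_0\subseteq U$ consisting of at least $(1-\e)v$ non-involutions. Then $U$ has a tiling $\varphi$ such that $\theta\varphi$ has at most two cycles.
\end{thm}

We will use the following reduction. Call a tiling $\varphi$ of a subset $B\subseteq U$ \emph{open} if $\theta\varphi$ has no cycle contained in $B$. For $u\in U\setminus B$, let $\theta'(u)$ be the first term outside $B$ of the sequence
$$\theta(u),\ (\theta\varphi)\theta(u),\ (\theta\varphi)^2\theta(u),\ \ldots$$
Then $\theta'$ is a permutation of the balanced set $U\setminus B$. If $\varphi$ is open and $\varphi'$ is a tiling of $U\setminus B$, then $\theta(\varphi\cup\varphi')$ and $\theta'\varphi'$ have the same number of cycles. So we may \emph{remove} an open tiling, replacing $(U,\theta)$ by $(U\setminus B,\theta')$.

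The next lemma allows us to prescribe $\theta$ arbitrarily on a small set.

\begin{lem}\label{lem:wire}
Let $P$ be a set of $o(v)$ generic elements, none of them free, with $P\cap P^{-1}=\emptyset$. Suppose that $P\cup P^{-1}$ and the free elements lie in $U$, and that $\theta$ inverts all of them. Let $\sigma$ be any permutation of $P$. By selecting $O(|P|)$ free elements, we can remove an open tiling so that $\theta'=\sigma$ on $P$. Moreover, $\theta'$ has no new fixed point outside $P$, and it inverts the elements that remain free.
\end{lem}

\begin{proof}
For each $p\in P$ select a triple $(p^{-1},y_p,z_p)$, using Lemma \ref{lem:embed} with two roots and one further vertex.

Next, for each $p$, put $p'=\sigma(p)$. Apply the lemma with roots placed at $1$, $y_p$, $z_{p'}^{-1}$ and two further vertices. The first of these is joined to $1$ and $y_p$. The second is joined to $1$, $z_{p'}^{-1}$ and the first. If they are placed at $s_p$ and $t_p$, we obtain the triples
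$$(y_p^{-1},s_p,a_p),\qquad (s_p^{-1},t_p,b_p),\qquad (t_p^{-1},z_{p'}^{-1},c_{p'}),$$
where $a_p=s_p^{-1}y_p$, $b_p=t_p^{-1}s_p$ and $c_{p'}=z_{p'}t_p$.

All these triples are disjoint, and $\theta\varphi$ acts on them by
\begin{gather*}
p^{-1}\mapsto y_p^{-1}\mapsto s_p^{-1}\mapsto t_p^{-1}\mapsto z_{p'}\mapsto p',\\
a_p\mapsto y_p\mapsto z_p^{-1}\mapsto c_p^{-1},\qquad b_p\mapsto s_p\mapsto a_p^{-1},\qquad c_{p'}\mapsto t_p\mapsto b_p^{-1}.
\end{gather*}
These chains contain every tiled element, and each of them ends outside the tiled set. So the tiling is open. The only values of $\theta$ that change are
$$\theta'(p)=p',\qquad \theta'(a_p^{-1})=c_p^{-1},\qquad \theta'(b_p^{-1})=a_p^{-1},\qquad \theta'(c_{p'}^{-1})=b_p^{-1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
We split the proof into six steps.

\smallskip
\emph{Step 1: exceptional elements.} Declare the generic elements of $U_0$ free, and call the other elements of $U$ exceptional. There are at most $\e v+O(1)$ exceptional elements, and $\theta$ permutes them. For each exceptional $a$ in turn, select a triple $(a,y_a,z_a)$ with $y_a,z_a$ free. This is possible, because freeness excludes at most $12\e v$ choices of $y_a$. The equality $y_a=z_a$ excludes at most $3v/4$ more, by Lemma \ref{lem:roots}, while $y_a=z_a^{-1}$ is impossible.

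We have $\theta\varphi(a)=y_a^{-1}$, $\theta\varphi(y_a)=z_a^{-1}$ and $\theta\varphi(z_a)=\theta(a)$. So this tiling is open, and we remove it. The new permutation sends $y_a^{-1}$ to $z_a^{-1}$, and $z_a^{-1}$ to $y_{\theta(a)}^{-1}$.

Now every element of $U$ is generic, $\theta$ has no fixed point, and at least $(1-5\e)v-O(1)$ elements are free. Steps 2 and 3 select only $o(v)$ elements, so at least $(1-6\e)v$ remain free throughout.

\smallskip
\emph{Step 2: a reservoir and its absorber.} Form a random set $R$ by treating the pairs $\{x,x^{-1}\}$ of free elements independently. With probability $v^{-0.04}$ put $x$ in $R$, with the same probability put $x^{-1}$ in $R$, and otherwise put neither.

For generic $a$, at least $(1-13\e)v$ elements $y$ are such that $y$ and $(ay)^{-1}$ are free and lie in different pairs. The choice made for one pair affects at most four such $y$. By Theorem \ref{thm:McD} we can fix $R$ so that $|R|\leq 2v^{0.96}$ and the following holds:
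\begin{equation}\label{eq:res}
\text{for every generic $a$ there are at least $\tfrac12v^{0.92}$ triples $(a,y,z)$ with $y,z\in R$.}
\end{equation}
Select $R$, and then select $X$ as in Proposition \ref{prop:absorber}. Write $R\cup X=\{x_1,\ldots,x_{m+2}\}$.

\smallskip
\emph{Step 3: switches.} Consider the octahedron with parts $\{p,p'\}$, $\{q,q'\}$, $\{r,r'\}$. Direct its edges from the first part to the second, from the second to the third, and from the third to the first. By Lemma \ref{lem:embed}, select $m$ copies of it. Let $O$ be the set of their $12m$ labels.

The labels of one octahedron have two tilings. The \emph{even} one consists of the faces with an even number of primed vertices, and the \emph{odd} one consists of the other faces. Let $u_{j,k}$ and $w_{j,k}$ be the labels of the two arcs entering the $k$-th vertex of the $j$-th octahedron. Passing from its even tiling to its odd tiling replaces $\varphi$ by
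\begin{equation}\label{eq:switch}
\varphi\,\tau_{j,1}\cdots\tau_{j,6},\qquad\text{where $\tau_{j,k}$ is the transposition of $u_{j,k}$ and $w_{j,k}$.}
\end{equation}

Form two sequences, which we call \emph{lanes}:
\begin{gather*}
u_{1,1},\ldots,u_{1,6},\ u_{2,1},\ldots,u_{2,6},\ \ldots,\ u_{m,1},\ldots,u_{m,6},\ x_{m+1};\\
w_{1,1},\ldots,w_{1,5},\ w_{2,1},\ldots,w_{2,5},\ \ldots,\ w_{m,1},\ldots,w_{m,5},\ x_{m+2}.
\end{gather*}
Let $P=R\cup X\cup O$. Define an injection $\lambda\colon O\to P$ by setting $\lambda(w_{j,6})=x_j$ and sending every other element to its successor in its lane. Let $\varphi_0$ be the union of the even tilings, and choose a permutation $\sigma$ of $P$ such that $\sigma\varphi_0=\lambda$ on $O$.

Apply Lemma \ref{lem:wire}. Afterwards $\theta=\sigma$ on $P$, and $\theta$ permutes $W=U\setminus P$ without fixed points.

\smallskip
\emph{Step 4: an almost complete open tiling of $W$.} Call a triple $(a,b,c)$ in $W$ \emph{good} if $a,b,c,\theta(a),\theta(b),\theta(c)$ are distinct. Let $d(a)$ be the number of good triples containing $a\in W$. The triple $(a,b,(ab)^{-1})$ is good whenever its last two entries are free and distinct, apart from $O(1)$ values of $b$. Hence $(1-14\e)v\leq d(a)\leq v$. Two distinct elements $a,b$ lie in $\mu(a,b)\leq 2$ good triples; put $\mu(a,a)=0$.

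We first correct the degrees by weights. Let $M$ be the stochastic matrix with entries $\mu(a,b)/2d(a)$, and let $J$ be the matrix with all entries $1/|W|$. We use the operator norm induced by the maximum norm. Since $M(a,b)\leq 1/d(a)$, we have $\|M-J\|\leq 29\e$. Also, $(I+2J)^{-1}=I-\frac23J$ has norm at most $\frac53$. Thus $I+2M$ is invertible, and its inverse has norm at most $2$.

Let $f$ be the solution of $((I+2M)f)(a)=3v/d(a)$. Since $I+2M$ maps the constant $1$ to the constant $3$, we have $|f(a)-1|\leq 90\e$ for all $a$. Give each good triple $(a,b,c)$ the weight $(f(a)+f(b)+f(c))/8$. The weights lie between $0$ and $\frac12$, and those of the triples containing any given element sum to $3v/8$.

Now let $L=\lceil v^{0.1}\rceil$, and make the following independent random choices. Give each $a\in W$ a uniformly random level $\ell(a)\in\Z_L$. For each $3$-subset of $W$, choose at most one of the (at most two) good triples on it, each with probability equal to its weight. Keep a chosen triple $(a,b,c)$ if
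\begin{equation}\label{eq:level}
\ell(\theta(b))=\ell(a)+1,\qquad \ell(\theta(c))=\ell(b)+1,\qquad \ell(\theta(a))=\ell(c)+1.
\end{equation}

Fix $a$, and condition on $\ell(a)$ and $\ell(\theta(a))$. Each good triple containing $a$ satisfies \eqref{eq:level} with probability $L^{-3}$. So the expected number of kept triples containing $a$ is $\Delta=3v/(8L^3)=\Theta(v^{0.7})$. This number depends on at most $2v$ of the remaining choices, each of which affects it by at most $4$. By Theorem \ref{thm:McD}, there is an outcome in which every $a$ lies in $\Delta\pm v^{0.6}$ kept triples. The largest matching supplied by Theorem \ref{thm:MR} then covers all but $O(v^{0.9})$ elements of $W$.

By \eqref{eq:level}, $\theta\varphi$ raises the level by one on the covered set. So it has at most $v/L$ cycles inside that set. For each of these cycles, discard one triple meeting it. What remains is an open tiling covering all but $O(v^{0.9})$ elements of $W$.

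\smallskip
\emph{Step 5: completing the tiling.} By \eqref{eq:res}, we can greedily place the uncovered elements $a\in W$ in disjoint triples $(a,y,z)$ with $y,z\in R$. Let $R'$ be the unused part of $R$, and tile $O$ by $\varphi_0$. The set $U$ is balanced, and $X$ has a tiling, so $R'$ is balanced. By Proposition \ref{prop:absorber}, we can tile $X\cup R'$. We now have a tiling $\varphi$ of $U$; put $\pi=\theta\varphi$.

Every cycle of $\pi$ meets $P$. Indeed, no cycle lies inside the open tiling of Step 4, and every other $a\in W$ has $\pi(a)\in\theta(R)\subseteq P$. This property is unaffected by changes of $\varphi$ on $O$.

\smallskip
\emph{Step 6: joining the cycles.} Let $Z$ be the union of the cycles of $\pi$ through $x_{m+1}$ and $x_{m+2}$. Initially $\pi=\lambda$ on $O$, so $Z$ contains both lanes. We treat $j=1,\ldots,m$ in this order. If $w_{j,6}\in Z$, we do nothing; then $x_j\in Z$ too. Otherwise we switch the $j$-th octahedron to its odd tiling. We claim that this adds to $Z$ the cycle containing $w_{j,6}$ and $x_j$, and removes nothing.

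The octahedra $j,\ldots,m$ have not yet been switched, so $\pi=\lambda$ on their labels. Consider $\pi^*=\pi\tau_{j,1}\cdots\tau_{j,5}$. The ten elements moved by these transpositions lie in $Z$, so $Z$ is invariant under $\pi^*$. A cycle of $\pi^*$ avoiding all ten is a cycle of $\pi$. A cycle containing one of them moves forward along the lanes, possibly changing lane, until it reaches $x_{m+1}$ or $x_{m+2}$. So $Z$ is still the union of the cycles through these two elements.

Finally, $u_{j,6}\in Z$ and $w_{j,6}\notin Z$. Hence multiplying by $\tau_{j,6}$ joins the cycles through $u_{j,6}$ and $w_{j,6}$. By \eqref{eq:switch}, this proves the claim.

At the end $P\subseteq Z$. Since every cycle meets $P$, we get $Z=U$, and $\pi$ has at most two cycles.
\end{proof}

\section{Constructions of regular embeddings}\label{sec:constructions}

\begin{thm}\label{thm:cayley}
Let $G$ be a group of sufficiently large order $v$. Let $S\subseteq G\setminus\{1\}$ be a symmetric set containing at least $(1-10^{-5})v$ non-involutions. Then $\Cay(G,S)$ has
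\begin{itemize}
\item[(1)] an oriented $G$-regular triangular embedding if and only if \textup{(O1)} and \textup{(O2)} hold;
\item[(2)] a non-orientable $G$-regular triangular embedding if and only if \textup{(N1)} and \textup{(N2)} hold.
\end{itemize}
\end{thm}

\begin{proof}
Necessity is Proposition \ref{prop:necc}.

(1) Take a smallest set $T$ as in (O1). It has no nonempty balanced subset. The values of its elements lie in a vector space over $\Z_3$ of dimension $r=O(\log v)$. If $|T|>2r$, the Chevalley--Warning theorem gives a nonzero solution of $\sum_{a\in T}\xi_a^2\nu(a)=0$, and its support is balanced. Hence $|T|=O(\log v)$.

So Theorem \ref{thm:ext} applies to the pair $(U,\theta)$ of Remark \ref{rem:T}. By (O2) and Lemma \ref{lem:glue}, the number of cycles in the resulting link is odd, and hence equal to one. Now apply Proposition \ref{prop:oriented}.

(2) By (N1), there is a set $T\subseteq S$ of at most two elements of order $3$, with $T\cap T^{-1}=\emptyset$ and $|T|\equiv|S|\pmod 3$. By (N2), the product of $S\setminus T$ lies in every subgroup of index $2$. So it is a square in $G/G'$, say $g^{-2}G'$. Declare free the generic non-involutions of $S\setminus(T\cup T^{-1})$.

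Given a selected element $x$, a \emph{crosscap} on $x$ consists of three triples
$$(x,y,z),\qquad (x,y',z'),\qquad (y^{-1},z'^{-1},w),$$
where $y,z,y',z',w$ are newly selected. It exists by Lemma \ref{lem:embed}. Take roots placed at $1,x,x^2$, a first vertex joined to $1$ and $x$, and a second vertex joined to $x$, $x^2$ and the first. Their positions are $xy$ and $xz'^{-1}$, respectively.

By \eqref{eq:link}, a crosscap contributes three paths to the link:
$$(z^{-1},x,z'^{-1},y,x^{-1},y'),\qquad (y'^{-1},z',w),\qquad (w^{-1},y^{-1},z).$$
Thus the hypothesis of Lemma \ref{lem:glue} still holds after the following changes. We delete from $U$ the nine elements $x^{\pm1},y^{\pm1},z'^{\pm1},z,y',w$, and we let $\theta$ act on $z^{-1},y'^{-1},w^{-1}$ as a $3$-cycle. The deleted elements have product $x^{-2}$ modulo $G'$. Six cycles of $\theta$ are replaced by one, so the parity of the number of its cycles changes.

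Select a token $\{x_1,x_2,x_3\}$ with $x_1x_2x_3=1$, and a token of size $3$ or $4$ with product $g$. Starting from Remark \ref{rem:T}, add a crosscap on every element of both tokens. The resulting set $U$ is balanced. Choose the size of the second token so that $\theta$ has an odd number of cycles. Theorem \ref{thm:ext} and Lemma \ref{lem:glue} then give a $G$-regular triangular embedding.

Suppose that its surface is orientable. For a crosscap on $x$, consider the oriented faces
$$F_1=(1,x,xy),\qquad F_2=(1,x,xy'),\qquad F_3=(xy,x,xz'^{-1}),\qquad xF_2=(x,x^2,xz'^{-1}).$$
The faces $F_1$ and $F_3$ traverse their common edge in opposite directions, and so do $F_3$ and $xF_2$. The faces $F_1$ and $F_2$ traverse their common edge in the same direction. Hence $x$ reverses the orientation of the surface. This applies to each of $x_1,x_2,x_3$, and contradicts $x_1x_2x_3=1$.
\end{proof}

In the setting of relative Heffter arrays we obtain the following.

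\begin{cor}
Let $q$ be sufficiently large and let $t\geq 1$. The graph $K_{q\times t}$ has an oriented $\Z_{qt}$-regular triangular embedding if and only if $(q-1)t\equiv 6\pmod{12}$. It has a non-orientable $\Z_{qt}$-regular triangular embedding if and only if both the following hold:
\begin{itemize}
\item[(1)] either $3$ divides $(q-1)t$, or $3$ divides $q$ and $t\equiv 2\pmod 3$;
\item[(2)] $t$ is even or $q\not\equiv 2\pmod 4$.
\end{itemize}
\end{cor}

\begin{proof}
For any regular action of $\Z_{qt}$, the graph is $\Cay(\Z_{qt},S)$, where $S$ is the complement of the subgroup of order $t$. So $|S|=(q-1)t$. The sum of $S$ is zero if $S$ contains no involution, and it is the involution otherwise. Hence (O1) forces $T=\emptyset$.

It follows that (O1) and (O2) together say that $S$ contains no involution and $|S|\equiv 6\pmod{12}$. The second condition implies the first, since $S$ contains an involution only when $|S|$ is odd. Finally, conditions (1) and (2) restate (N1) and (N2).
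\end{proof}

\section{Conclusions}\label{sec:conclusion}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{thm:groups}]
We apply Theorem \ref{thm:cayley} with $S=G\setminus\{1\}$. Here (N2) says that $v\not\equiv 2\pmod 4$. Condition (N1) says that either $v\equiv 1\pmod 3$, or $3$ divides $v$ and $G$ has at least two subgroups of order $3$. This proves (2).

For (1), condition (a) is necessary by Theorem \ref{thm:RY}, so we assume it. Then (O2), which says that $(v-1+\iota(G))/2$ is odd, is equivalent to (b). Assuming (b) too, we must show that (O1) is equivalent to (c).

First we check that the product of $S$ lies in $G'$. Otherwise $|G'|$ is odd and $G/G'$ has exactly one involution. So a Sylow $2$-subgroup $Q$ of $G$ is cyclic and nontrivial, and $|Q|\geq 4$ by (a). No other involution commutes with the involution of $Q$. Hence $Q$ acts freely, by conjugation, on the other involutions. This gives $\iota(G)\equiv 1\pmod 4$, against (b).

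If $3$ does not divide $v$, then (c) holds, and (O1) holds with $T=\emptyset$. Suppose that $3$ divides $v$. Then (O1) asks for generators of $k\equiv 2\pmod 3$ distinct subgroups of order $3$, with product in $G'$. This is impossible if $|E(G)|=3$. If $|E(G)|=9$, there are only four such subgroups, so $k=2$; this is impossible when $E(G)\cap G'=1$.

Conversely, assume (c). If two distinct subgroups of order $3$ have the same image in $G/G'$, we can take $k=2$. Otherwise all subgroups of order $3$ are normal, so $E(G)$ is elementary abelian, of rank at least $2$. Moreover $E(G)\cap G'=1$. Indeed, if $z\neq 1$ lay in this intersection and $a\in E(G)\setminus\langle z\rangle$, then $\langle a\rangle$ and $\langle az\rangle$ would have the same image. By (c), $E(G)$ therefore has three independent elements $a,b,c$. The set $T=\{a,b,c,ab,abc^{-1}\}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
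The congruences are necessary by Theorem \ref{thm:RY} and Lemma \ref{lem:two}. Let $v\in 3\M\cup 9\M$. By Lemma \ref{lem:odd}, a vertex-transitive embedding is $G$-regular for a group $G$ of odd order. If the surface is orientable, this embedding is oriented. By Lemma \ref{lem:M}, $G$ fails condition (c) of Theorem \ref{thm:groups}, and $|E(G)|=3$ if $v\in 3\M$. This proves necessity.

For sufficiency we apply Theorem \ref{thm:groups}. All the groups below have at most seven involutions.

\emph{Case 1: $v\equiv 1\pmod 3$.} Take $\Z_v$ if $v$ is odd, and $\Z_2\times\Z_{v/2}$ if $4$ divides $v$. The latter has three involutions.

\emph{Case 2: $v\equiv 0\pmod{12}$.} Take $A_4\times\Z_{v/12}$. It has three or seven involutions, and $E(G)$ contains $A_4$.

\emph{Case 3: $v\equiv 3\pmod 6$.} Write $v=3^am$, where $3$ does not divide $m$. If $m\notin\M$, then $m$ is divisible by a prime power $q\equiv 1\pmod 3$ with $q>1$. Take the direct product of the Frobenius group $\mathbb F_q\rtimes\Z_3$ and $\Z_{v/3q}$, for which $|E(G)|>9$. If $m\in\M$ and $a\geq 3$, take $\Z_3\times\Z_3\times\Z_{v/9}$, for which $|E(G)|=27$. If $m\in\M$ and $a=2$, only a non-orientable embedding is required, and we take $\Z_3\times\Z_{v/3}$.
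\end{proof}

The set $\M$ is infinite and has density zero. So the orientable case $v\equiv 3\pmod{12}$ of the Map Colour Theorem has a solution of index one for almost all $v$, although for infinitely many $v$ it has no vertex-transitive solution at all.

\begin{rem}\label{rem:inv}
If $K_v$ has a $G$-regular triangular embedding, then $\iota(G)\leq(v+5)/3$. Indeed, an involution $x$ exchanges the two faces on the edge $\{1,x\}$. So the orbits of faces are connected to one another through the $(v-1-\iota(G))/2$ orbits of the remaining edges. There are at least $(v-1)/3$ orbits of faces, and the bound follows. For instance, large dihedral groups never occur.
\end{rem}

We leave open the classification of the groups whose number of involutions lies between $v/10^6$ and $(v+5)/3$. This gap does not affect Theorem \ref{thm:main}. We have not computed the order from which our existence results hold, and the small orders also remain open. The non-existence statements of Theorem \ref{thm:main} hold for every $v>54$.

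\end{document}
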